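\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, citecolor=cyan, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}

\title{Convergence of short-range flocks without reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Cucker-Smale dynamics whose weights are only bounded from above by a non-increasing function $\psi$ of the distance. The weights may be non-symmetric, may switch arbitrarily and may act with bounded time-dependent delays. We prove that the velocities converge for all such systems if and only if $\psi$ is integrable. For finite range, and for the classical kernel with $\beta>1/2$, the error is $O(1/\ln t)$, and this rate is optimal.
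\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask whether a group of aligning particles must settle on constant velocities when influence is not mutual. In the models of Vicsek et al.\ \cite{Vicsek} and of Cucker and Smale \cite{CS}, a particle that influences another is also influenced by it. Real groups need not behave in this way. Animals have blind angles, robots carry sensors of different ranges, and messages are lost or arrive late.

Let $A$ be a set of $N\geq2$ particles, and let $x_a(t),v_a(t)\in\R^d$ be the position and the velocity of $a\in A$. Given $\tau\geq0$ and continuous initial data on $[-\tau,0]$, we study the system
\begin{equation}\label{system}
\left\{\begin{aligned}
x_a'(t)&=v_a(t),\\
v_a'(t)&=\sum_{b:b\neq a}H_{ab}(t)\big(v_b(s_{ab}(t))-v_a(t)\big)
\end{aligned}\right.
\end{equation}
for almost every $t>0$. Solutions are locally absolutely continuous on $[0,\infty)$. The retarded times $s_{ab}(t)\in[t-\tau,t]$ and the weights $H_{ab}(t)$ are measurable, and our only further assumption on them is
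\begin{equation}\label{weights}
0\leq H_{ab}(t)\leq\frac1{N-1}\,\psi\big(|x_a(t)-x_b(s_{ab}(t))|\big),
\end{equation}
where $\psi:[0,\infty)\to[0,\infty)$ is non-increasing. We argue along a given solution, so the weights and the delays may depend on the state in any way.

Condition \eqref{weights} covers the classical kernel
\begin{equation}\label{classical}
\psi(r)=\frac{\tilde K}{(\sigma^2+r^2)^\beta}
\end{equation}
on any fixed or switching directed graph. It also covers individual sensing radii, cones of vision \cite{CCHS}, and the normalized weights of Motsch and Tadmor \cite{MT} with the self-weight included in the normalization. A common limit velocity cannot be expected in this generality, and the natural property is the following.

\begin{defi}\label{defasym}
A solution of \eqref{system} has \emph{asymptotic velocities} if the limit $v_a^\infty:=\lim_{t\to\infty}v_a(t)$ exists for each $a\in A$. In that case a \emph{cluster} is a maximal set of particles with the same limit.
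\end{defi}

The known general convergence theorems rely on one of two hypotheses. The first is \emph{reciprocity}. It is assumed in the form of undirected graphs in \cite{JLM,Moreau,Chazelle}, of cut-balance in \cite{HT}, of non-instantaneous cut-balance in \cite{MH}, and of non-instantaneous type-symmetry, with delays, in \cite{PC}. The second is quantitative \emph{connectivity}, as in \cite{More,PC} and in the flocking theorems on digraphs of \cite{DQ,DHK,CCP}, which require either a long-range kernel or a condition on the initial data. On the line, for a fixed graph and without delay, the equations can also be integrated to a first-order system \cite{HLZ}.

For abstract averaging systems these hypotheses cannot simply be dropped, since three particles can oscillate forever \cite{Moreau,BHOT}. A finite interaction range does not help in first-order models either. The long-standing conjecture that Hegselmann-Krause dynamics with individual radii converge (see \cite[Conjecture 2.1]{MB}) was recently disproved in \cite{ET,HOW}. To our knowledge, the corresponding question for flocks has remained open, even without delay and for particles that differ only in their sensing radii.

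Theorem \ref{main} answers this question positively. If $\psi$ is integrable, every solution has asymptotic velocities, with no reciprocity, no connectivity, and no condition on the initial data or on the size of $\tau$. Integrability is necessary as soon as $N\geq3$. The integral whose divergence gives unconditional flocking in the all-to-all model \cite{HL,RC} is therefore also the one whose convergence makes reciprocity unnecessary.

Our starting point is the method of Rodriguez Cartabia \cite[Lemmas 3.1 and 3.2]{RC}. One projects on a direction, takes the maximum over a whole delay window, and controls the distance from each particle to that maximum by a differential inequality. There the method is applied to the velocities, and lower bounds on the weights give a contraction. Here there are no lower bounds, and we apply it to
\[
t\,v_a(t)-x_a(t).
\]
This quantity is classical for repulsive particle systems \cite{Vaserstein}, and Chazelle \cite{Chazelle} compared $v_a$ with $x_a/t$ in his study of undirected flocks. The new step is Lemma \ref{region}. It shows that the particles which come close to the window maximum can only visit a small region of space. The reason is that approaching the maximum takes a logarithmic amount of time, and can only be done by listening to a particle that is already closer to it.

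The main theorem is stated in Section \ref{sectheorem} and proved in Section \ref{secproof}. In Section \ref{secexamples} we show that its hypothesis and its rate are sharp, and we transfer it to discrete time and to the Vicsek model.

\section{Main theorem}\label{sectheorem}

We write
\[
\Psi(r):=\int_r^\infty\psi(s)\,ds,\qquad R_V:=\max_{a\in A}\max_{s\in[-\tau,0]}|v_a(s)|,\qquad R_X:=\max_{a\in A}|x_a(0)|.
\]

\begin{thm}\label{main}
Let $\tau\geq0$ and suppose that
\begin{equation}\label{hyp}
\int_0^\infty\psi(r)\,dr<\infty.
\end{equation}
Then every solution of \eqref{system}--\eqref{weights} has asymptotic velocities, and
\begin{equation}\label{rate}
|v_a(t)-v_a^\infty|\leq C\left(\frac1{\ln t}+\sqrt{\Psi\big(t^{1/30}\big)}\right)
\end{equation}
for all $a\in A$ and $t\geq2$. The constant $C$ depends only on $N$, $\tau$, $\psi$, $R_V$ and $R_X$. Different clusters separate linearly in time, and
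\begin{equation}\label{persistent}
\int_0^\infty H_{ab}(t)\,dt=\infty\quad\text{implies}\quad v_a^\infty=v_b^\infty.
\end{equation}
\end{thm}

\begin{rem}
If $\psi$ has compact support, or is given by \eqref{classical} with $\beta>1/2$, then the right-hand side of \eqref{rate} is $O(1/\ln t)$. Proposition \ref{slow} shows that this rate is attained within the class \eqref{weights}, although a particular model in the class may converge faster. Proposition \ref{long} shows that convergence can fail whenever \eqref{hyp} does.
\end{rem}

\begin{rem}
Join $a$ and $b$ when $H_{ab}$ or $H_{ba}$ is not integrable. By \eqref{persistent}, if this undirected graph is connected, all velocities have the same limit. Neither the directions of the links nor the gaps between their activations matter. This is the conclusion obtained in \cite{HT} under cut-balance. We do not claim that the clusters have bounded diameter.
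\end{rem}

\section{Proof of Theorem \ref{main}}\label{secproof}

Subsection \ref{prelim} contains the notation and a maximum principle. In Subsection \ref{lemmas} we bound the growth of $tv_a-x_a$ on a time window, and we show that gaps between velocities persist. These facts are combined in Subsection \ref{conclusion}.

\subsection{Preliminaries}\label{prelim}

From now on we assume \eqref{hyp}. The letter $C$ denotes constants that depend only on $N$, $\tau$, $\psi$, $R_V$ and $R_X$. A time is called \emph{large} if it exceeds such a constant. We abbreviate $s_{ab}(t)$ to $s_{ab}$.

\begin{defi}\label{notation}
Given a unit vector $\e\in\R^d$, we set
\begin{align*}
u_a(t)&:=\langle v_a(t),\e\rangle, & \xi_a(t)&:=\langle x_a(t),\e\rangle,\\
q_a(t)&:=t\,u_a(t)-\xi_a(t), & Q(t)&:=\max_{a\in A}\max_{s\in[t-\tau,t]}q_a(s),\\
K&:=\psi(0), & D&:=R_X+2R_V.
\end{align*}
\end{defi}

Note that $\sum_{b\neq a}H_{ab}\leq K$. The next lemma is a variant, with a source term, of the window maximum principle in \cite[Lemma 3.1]{RC}.

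\begin{lem}\label{maxprinciple}
Let $A'\subset A$ and $0\leq t_0<t_1$, and let $h$ be non-decreasing and absolutely continuous on $[t_0,t_1]$. For each $a\in A'$, let $f_a$ be continuous on $[t_0-\tau,t_1]$ and absolutely continuous on $[t_0,t_1]$, with $f_a\leq h(t_0)$ on $[t_0-\tau,t_0]$. Suppose that
\[
f_a'(t)\leq\sum_{b\in A'\setminus\{a\}}H_{ab}(t)\big(f_b(s_{ab})-f_a(t)\big)+h'(t)
\]
for almost every $t\in[t_0,t_1]$ at which $f_a(t)>h(t)$. Then $f_a\leq h$ on $[t_0,t_1]$ for each $a\in A'$.
\end{lem}

\begin{proof}
Extend $h$ by $h(t_0)$ to the left of $t_0$, and let
\[
m(t):=\max_{a\in A'}\max_{s\in[t_0-\tau,t]}\big(f_a(s)-h(s)\big)^+.
\]
If $f_a(t)>h(t)$, then $f_b(s_{ab})-f_a(t)\leq m(t)+h(s_{ab})-h(t)\leq m(t)$. Hence the derivative of $(f_a-h)^+$ is at most $Km$ almost everywhere. It follows that $m(t)\leq K\int_{t_0}^tm(s)\,ds$, and Gr\"onwall's lemma gives $m=0$.
\end{proof}

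Taking $f_a=u_a$ and $h=R_V$ for every direction $\e$, we obtain
\begin{equation}\label{apriori}
|v_a(t)|\leq R_V\quad\text{for }t\geq-\tau,\qquad |q_a(t)|\leq Dt\quad\text{for }t\geq1.
\end{equation}

\subsection{Auxiliary lemmas}\label{lemmas}

In the next three lemmas $t_0$ is a fixed large time, and
\[
T:=t_0^{1/5},\qquad L:=4T^{1/3},\qquad J:=[t_0,t_0+T].
\]
We may assume that $T\geq\tau$ and that $[t_0-\tau,t_0+T]\subset[t_0/2,2t_0]$. On $[t_0-\tau,t_0+T]$ we use the coordinates
\begin{equation}\label{coordinates}
y_a(t):=\frac{t_0}{t}\big(\xi_a(t)+Q(t_0)\big),\qquad w_a(t):=\frac{t_0}{t}\big(q_a(t)-Q(t_0)\big).
\end{equation}
A direct computation gives
\begin{equation}\label{kinematics}
y_a+w_a=t_0u_a,\qquad y_a'=\frac{w_a}{t}.
\end{equation}
Thus a particle with $q_a$ close to $Q(t_0)$ is almost at rest in the coordinate $y$. By the definition of $Q$, we have $w_a\leq0$ on $[t_0-\tau,t_0]$. Finally, we set
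\begin{align*}
\Delta_{ab}(t)&:=y_b(s_{ab})-y_a(t), & M_0&:=7D\tau K+\Psi(0),\\
p_a(t)&:=1+M_1(t-t_0)^+-w_a(t), & M_1&:=M_0+6D.
\end{align*}

\begin{lem}\label{basic}
On $[t_0-\tau,t_0+T]$ we have $|y_a'|\leq6D$ and $p_a\geq1$. For almost every $t\in J$,
\begin{gather}
\sum_{b:b\neq a}H_{ab}|\Delta_{ab}|\leq M_0,\qquad \sum_{b:|\Delta_{ab}|>L}H_{ab}|\Delta_{ab}|\leq2\Psi\big(T^{1/3}\big),\label{moments}\\
w_a'+y_a'=\sum_{b:b\neq a}H_{ab}\big(w_b(s_{ab})-w_a(t)+\Delta_{ab}\big),\label{weq}\\
p_a'\geq\sum_{b:b\neq a}H_{ab}\big(p_b(s_{ab})-p_a(t)\big).\label{peq}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{apriori} and \eqref{kinematics}, $|y_a'|\leq t_0D(t+t_0)/t^2\leq6D$. Hence, for $t\in J$,
\[
|\Delta_{ab}|\leq\frac{t_0}{t}|\xi_b(t)-\xi_a(t)|+6D\tau\leq|x_b(s_{ab})-x_a(t)|+7D\tau.
\]
Therefore $(N-1)H_{ab}\leq\varphi(|\Delta_{ab}|)$, where $\varphi(r):=\psi((r-7D\tau)^+)$. This function is non-increasing, so $r\varphi(r)\leq\int_0^\infty\varphi=M_0$. Since $t_0$ is large, we have $T^{1/3}\geq7D\tau$, and for $r>L$ we get
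\[
r\varphi(r)\leq2\int_{r/2}^\infty\varphi=2\Psi(r/2-7D\tau)\leq2\Psi\big(T^{1/3}\big).
\]
This proves \eqref{moments}.

Identity \eqref{weq} is the equation for $t_0u_a$, rewritten using \eqref{kinematics}. It implies that
\begin{equation}\label{crude}
w_a'\leq\sum_{b:b\neq a}H_{ab}\big(w_b(s_{ab})-w_a(t)\big)+M_1.
\end{equation}
Lemma \ref{maxprinciple} with $h(t)=M_1(t-t_0)$ now gives $p_a\geq1$. Finally, \eqref{peq} follows from \eqref{crude}, because $w_a(t)-w_b(s_{ab})\geq p_b(s_{ab})-p_a(t)$.
\end{proof}

The following lemma takes the place of reciprocity. We use the area formula in one variable \cite[Chapter 3]{EG}: if $f$ is Lipschitz on $J$ and $g\geq0$ is measurable, then
\begin{equation}\label{area}
\int_Jg(t)|f'(t)|\,dt=\int_\R\ \sum_{t\in J:\,f(t)=\lambda}g(t)\,d\lambda.
\end{equation}
In particular, almost every level set of $f$ is finite, avoids any given null set, and contains only points where $f'$ exists and is not zero.

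\begin{lem}\label{region}
There is a finite union of intervals $\Omega\subset\R$, of total length
\[
|\Omega|\leq\frac{CT}{\ln T},
\]
which contains $[y_a(t)-L,y_a(t)+L]$ whenever $a\in A$, $t\in J$ and $p_a(t)<T^2$.
\end{lem}

\begin{proof}
We first choose a level $P$ which is crossed downwards at little cost. Then we cover the positions of the particles that are below this level.

\textit{Step 1.} Call $t\in J$ a \emph{descent time} for $a$ if $p_a'(t)$ exists and is negative, and both \eqref{moments} and \eqref{peq} hold at $t$. At such a time the set
\[
B_a(t):=\{b\neq a:\ p_b(s_{ab})<p_a(t)\}
\]
is not empty, by \eqref{peq}. Let $g_a(t):=\min_{b\in B_a(t)}|\Delta_{ab}(t)|$ at descent times, and $g_a(t):=0$ at all other times. Since every $p_b$ is positive, \eqref{peq} gives $|p_a'|/p_a\leq\sum_{b\in B_a(t)}H_{ab}$ at descent times. Consequently,
\[
g_a\,|(\ln p_a)'|\leq\sum_{b:b\neq a}H_{ab}|\Delta_{ab}|\leq M_0
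\]
almost everywhere in $J$.

The function $\ln p_a$ is Lipschitz on $J$. We apply \eqref{area} to it, sum over $a$, and average over $\lambda=\ln P\in[2\ln T,3\ln T]$. This gives a level $P\in[T^2,T^3]$ such that
\begin{equation}\label{cheap}
\sum_{a\in A}\ \sum_{t\in J:\,p_a(t)=P}g_a(t)\leq\frac{NM_0T}{\ln T}.
\end{equation}
The levels satisfying \eqref{cheap} form a set of positive measure. We may thus also require that each set $\{t\in J:p_a(t)=P\}$ is finite, and that at each of its points $p_a'$ exists and is not zero, and \eqref{moments} and \eqref{peq} hold.

\textit{Step 2.} By a \emph{visit} of $a$ we mean a connected component $I$ of the set $\{t\in J:p_a(t)<P\}$. Its \emph{trace} is the interval $y_a(\overline I)$. There are finitely many visits. During a visit we have $-P\leq w_a\leq M_1T$, so $|w_a|\leq T^3$ because $t_0$ is large. By \eqref{kinematics}, $|y_a'|\leq T^3/t_0=T^{-2}$ during a visit. Hence the lengths of the traces of all the visits of $a$ add up to at most $1$.

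Let $E_0:=\bigcup_{a\in A}y_a([t_0-\tau,t_0])$. We define $\Omega$ as the closed $L$-neighborhood of the union of $E_0$ with all the traces. Since $P\geq T^2$, it has the required covering property.

\textit{Step 3.} The $L$-neighborhood of $E_0$ has length at most $N(2L+6D\tau)$. We now add the traces one at a time, in the order of the starting times of the visits.

Suppose that an interval $Y$ has a point within distance $g$ of a point $z$ of the set built so far. The $L$-neighborhood of $Y\cup\{z\}$ lies in an interval of length $|Y|+g+2L$, of which $[z-L,z+L]$ is already covered. Adding $Y$ therefore increases the length of the neighborhood by at most $|Y|+g$.

Consider a visit of $a$ starting at time $t$. If $t=t_0$, its trace meets $E_0$, and we take $g=0$. If $t>t_0$, then $p_a(t)=P$ and $p_a<P$ just after $t$. By the choice of $P$, $t$ is a descent time. Thus there is a particle $b$ with
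\[
p_b(s_{ab})<P,\qquad |y_b(s_{ab})-y_a(t)|=g_a(t).
\]
If $s_{ab}\leq t_0$, the point $y_b(s_{ab})$ lies in $E_0$. Otherwise $s_{ab}$ belongs to a visit of $b$ that started strictly before $s_{ab}\leq t$, and the trace of that visit has already been added. In both cases we may take $g=g_a(t)$. Summing over the visits and using \eqref{cheap}, we find
\[
|\Omega|\leq N(2L+6D\tau)+N+\frac{NM_0T}{\ln T}\leq\frac{CT}{\ln T}.\qedhere
\]
\end{proof}

The estimate \eqref{crude} allows $Q$ to grow by an amount of order $T$ on $J$. With the set $\Omega$ we can improve this to $o(T)$.

\begin{lem}\label{mainlemma}
For all $a\in A$ and $t\in J$,
\[
q_a(t)\leq Q(t_0)+CT\left(\frac1{\ln T}+\Psi\big(T^{1/3}\big)\right).
\]
\end{lem}

\begin{proof}
Let $F(y):=|\Omega\cap(-\infty,y]|$, and define
\[
f_a(t):=w_a(t)+F(y_a(t)),\qquad h(t):=|\Omega|+2\Psi\big(T^{1/3}\big)(t-t_0).
\]
Since $0\leq F\leq|\Omega|$, we have $f_a\leq h(t_0)$ on $[t_0-\tau,t_0]$.

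Suppose that $t\in J$ and $f_a(t)>h(t)$. Then $w_a(t)>0$, and so $p_a(t)<1+M_1T\leq T^2$. By Lemma \ref{region}, $F$ has slope one on $[y_a(t)-L,y_a(t)+L]$. For almost every such $t$, identity \eqref{weq} therefore gives
\[
f_a'=w_a'+y_a'=\sum_{b:b\neq a}H_{ab}\big(f_b(s_{ab})-f_a(t)+E_{ab}\big),
\]
where
\[
E_{ab}:=\Delta_{ab}-F(y_b(s_{ab}))+F(y_a(t)).
\]
If $|\Delta_{ab}|\leq L$, then $E_{ab}=0$. In every case $|E_{ab}|\leq|\Delta_{ab}|$, because $y\mapsto y-F(y)$ is $1$-Lipschitz. The second inequality in \eqref{moments} now gives $\sum_{b\neq a}H_{ab}E_{ab}\leq h'$.

By Lemma \ref{maxprinciple}, $w_a\leq f_a\leq h$ on $J$. It follows from \eqref{coordinates} that $q_a\leq Q(t_0)+2h$ on $J$, and the bound on $|\Omega|$ finishes the proof.
\end{proof}

The last lemma shows that, once the velocities are close to $x_a/t$, they can no longer move far.

\begin{lem}\label{barrier}
Let $t_0\geq\tau+1$ and $\delta>0$, and write $\eta_a(t):=\xi_a(t)/t$. Suppose that
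\begin{equation}\label{barrierhyp}
\max_{a\in A}\max_{s\in[t_0-\tau,t_0]}|u_a(s)-\eta_a(t_0)|\leq\delta,\qquad \delta t_0\geq R_V\tau,\qquad 2R_V\Psi(\delta t_0)\leq\delta^2.
\end{equation}
Then $|u_a(t)-\eta_a(t_0)|\leq8N\delta$ for all $a\in A$ and $t\geq t_0-\tau$.
\end{lem}

\begin{proof}
Fix $a$. One of the $N$ open intervals
\[
\big(\eta_a(t_0)+8k\delta,\ \eta_a(t_0)+8(k+1)\delta\big),\qquad k=0,\dots,N-1,
\]
contains none of the numbers $\eta_b(t_0)$. Let $\lambda$ be its midpoint. Then $A$ is the disjoint union of
\[
A_-:=\{b:\eta_b(t_0)\leq\lambda-4\delta\}\quad\text{and}\quad A_+:=\{b:\eta_b(t_0)\geq\lambda+4\delta\},
\]
and $a\in A_-$. Let $[t_0,t_1)$ be the maximal interval on which $\eta_b<\lambda-\delta$ for all $b\in A_-$ and $\eta_b>\lambda+\delta$ for all $b\in A_+$.

On this interval, particles $b$ and $c$ in different classes satisfy
\[
|x_b(t)-x_c(s_{bc})|\geq2\delta t-R_V\tau\geq\delta t.
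\]
The other class thus contributes at most $2R_V\psi(\delta t)$ to $|u_b'|$. We apply Lemma \ref{maxprinciple} to $A'=A_-$, with $f_b=u_b$ and
\[
h(t)=\lambda-3\delta+2R_V\int_{t_0}^t\psi(\delta s)\,ds\leq\lambda-3\delta+\frac{2R_V\Psi(\delta t_0)}{\delta}\leq\lambda-2\delta.
\]
This gives $u_b\leq\lambda-2\delta$ on $[t_0,t_1)$ for $b\in A_-$. Integrating, we also get $\eta_b\leq\lambda-2\delta$ there. In the same way, $u_b\geq\lambda+2\delta$ and $\eta_b\geq\lambda+2\delta$ for $b\in A_+$.

By continuity, $t_1=\infty$. Therefore $u_a(t)\leq\lambda\leq\eta_a(t_0)+8N\delta$ for all $t\geq t_0-\tau$. The lower bound follows on replacing $\e$ by $-\e$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{conclusion}

We first iterate Lemma \ref{mainlemma} to compare $v_a$ with $x_a/t$. Then Lemma \ref{barrier} turns this comparison into convergence.

\begin{proof}
\textit{Step 1.} Let $t$ be large, and put
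\[
\theta(t):=\frac1{\ln t}+\Psi\big(t^{1/30}\big),\qquad t_0:=\sqrt t,\qquad t_{n+1}:=t_n+t_n^{1/5}.
\]
Every window $[t_n,t_{n+1}]$ has length at least $t^{1/10}\geq\tau$. By Lemma \ref{mainlemma},
\[
q_a(s)\leq Q(t_n)+C\theta(t)(t_{n+1}-t_n)\qquad\text{for }s\in[t_n,t_{n+1}],
\]
and in particular $Q(t_{n+1})$ obeys the same bound. We sum up to the window containing $t$, which ends before $2t$. Using \eqref{apriori} to bound $Q(t_0)$, we obtain
\[
q_a(t)\leq D\sqrt t+2Ct\,\theta(t).
\]
The constants do not depend on $\e$, so for all large $t$
\begin{equation}\label{escape}
\left|v_a(t)-\frac{x_a(t)}t\right|\leq C\theta(t).
\end{equation}

\textit{Step 2.} Let $t$ be large again. We now take $t_0:=t+\tau$ and
\[
\delta:=C_1\left(\frac1{\ln t}+\sqrt{\Psi\big(t^{1/30}\big)}\right),
\]
where $C_1\geq1$ is a constant to be chosen. Since $\eta_a'(s)=q_a(s)/s^2$, the function $\eta_a$ varies by at most $D\tau/t$ on $[t,t_0]$. Moreover, $\theta$ is non-increasing and $\Psi\leq\sqrt{\Psi(0)}\sqrt\Psi$. Thus \eqref{escape} gives the first condition in \eqref{barrierhyp} if $C_1$ is large enough. For large $t$ we have
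\[
\delta t_0\geq\frac t{\ln t}\geq\max\big\{t^{1/30},R_V\tau\big\},
\]
so the other two conditions hold if $C_1^2\geq2R_V$.

Lemma \ref{barrier}, applied in every direction, shows that
\[
|v_a(s)-v_a(s')|\leq16N\delta\qquad\text{for all }s,s'\geq t.
\]
As $\delta\to0$ when $t\to\infty$, the limit $v_a^\infty$ exists and \eqref{rate} holds for large $t$. By \eqref{apriori}, it holds for all $t\geq2$ after increasing $C$.

\textit{Step 3.} We have $x_a(t)/t\to v_a^\infty$. If $v_a^\infty\neq v_b^\infty$, then for all sufficiently late times
\[
|x_a(t)-x_b(s_{ab})|\geq\tfrac12|v_a^\infty-v_b^\infty|\,t.
\]
Hence different clusters separate linearly. By \eqref{weights} and \eqref{hyp}, $H_{ab}$ is then integrable, which proves \eqref{persistent}.
\end{proof}

\section{Sharpness and examples}\label{secexamples}

The constructions in the first two subsections take place on a line and use no delay, that is, $s_{ab}(t)=t$.

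\subsection{The case without convergence}

\begin{prop}\label{long}
Suppose that $\int_0^\infty\psi=\infty$ and $N\geq3$. Then there are weights satisfying \eqref{weights} and a solution of \eqref{system} without asymptotic velocities.
\end{prop}

\begin{proof}
All particles start at the origin. Particles $a$ and $b$ have velocities $1$ and $-1$, and the others are initially at rest. Set
\[
G(t):=\frac1{N-1}\int_0^t\psi(2s)\,ds,
\]
so that $G(t)\to\infty$. Fix a third particle $c$. Let $H_{ca}=G'$ when $\lfloor G\rfloor$ is even and $H_{cb}=G'$ when $\lfloor G\rfloor$ is odd. In all other cases the weights are zero.

Speeds never exceed $1$, so distances are at most $2t$ and \eqref{weights} holds. As a function of $G$, the velocity $v_c$ relaxes at unit rate towards $1$ and $-1$ alternately, on intervals of unit length. At the ends of these intervals it is alternately at least $1-2/e$ and at most $-(1-2/e)$. Hence it has no limit.
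\end{proof}

\subsection{Example 1: the logarithmic rate}

The next construction is modelled on the oscillating examples of \cite{Moreau,BHOT}, in which the extreme values are passed from one particle to another. We let the amplitude decay just fast enough to keep the particles within range.

\begin{prop}\label{slow}
Suppose that $\psi(R)>0$ for some $R>0$, and let $N=4$. There are constants $\gamma,r_0>0$, weights satisfying \eqref{weights}, and a solution of \eqref{system} such that all distances remain at most $R$, all velocities tend to zero, and
\[
\max_{a\in A}|v_a(t)|=\frac{\gamma}{\ln(t+r_0)}\qquad\text{for all }t\geq0.
\]
\end{prop}

\begin{proof}
We first prescribe the trajectories, and then find the weights.

\textit{Step 1.} Put $k:=\psi(R)/3$, $\ell:=R/6$ and $\gamma:=k\ell/8$. Choose $r_0\geq e$ so large that, for all $r\geq r_0$,
\begin{equation}\label{rzero}
\frac{\gamma r}{\ln(2r)}\geq2\ell,\qquad \frac1{r\ln r}\leq\frac k2,\qquad \frac k{r^2}\leq\frac1{2r\ln(2r)}.
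\end{equation}
Define
\[
\mu(t):=\frac\gamma{\ln(t+r_0)},\qquad \varepsilon(t):=-\frac{\mu'(t)}{\mu(t)}=\frac1{(t+r_0)\ln(t+r_0)},\qquad S(t):=\int_0^t\mu.
\]
For $n\geq0$, let $t_n$ solve $S(t_n)=2n\ell$, and put $r_n:=t_n+r_0$ and $\kappa_n:=\ln r_n\geq1$. The first inequality in \eqref{rzero} gives $r_{n+1}\leq2r_n$. On $[t_n,t_{n+1}]$ set
\[
g_n(t):=\frac{\tanh\big(\kappa_n(S(t)/\ell-2n-1)\big)}{\tanh\kappa_n}.
\]
This function increases from $-1$ to $1$, and $\int_{t_n}^{t_{n+1}}\mu g_n\,dt=0$ by oddness in the variable $S$. We define two continuous functions $\sigma_1,\sigma_2$ by their values on $[t_n,t_{n+1}]$:
\[
\begin{array}{c|cccc}
n\bmod4&0&1&2&3\\\hline
\sigma_1&g_n&1&-g_n&-1\\
\sigma_2&-1&g_n&1&-g_n
\end{array}
\]
The four particles start at the origin and have velocities $\pm\mu\sigma_1$ and $\pm\mu\sigma_2$. They return to the origin at every time $t_{4m}$, and $|x_a|\leq3\ell$ throughout. Hence all distances are at most $R$. At each time, one particle has velocity $\mu$ and another has velocity $-\mu$.

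\textit{Step 2.} We claim that, almost everywhere,
\begin{equation}\label{admissible}
-k(\mu+v_a)\leq v_a'\leq k(\mu-v_a).
\end{equation}
Since $\tanh\kappa_n\geq1/2$ and $\mu\kappa_n/\ell\leq k/8$ on $[t_n,t_{n+1}]$, we have
\[
0\leq g_n'\leq\frac k4\big(1-g_n^2\tanh^2\kappa_n\big)\leq\frac k2(1-g_n)+\frac k{r_n^2}\leq\frac k2(1-g_n)+\varepsilon.
\]
Here we used $1-\tanh^2\kappa_n\leq4r_n^{-2}$, the bound $r_{n+1}\leq2r_n$, and the last inequality in \eqref{rzero}.

Thus each $\sigma\in\{g_n,1,-1\}$ satisfies $0\leq\sigma'\leq\frac k2(1-\sigma)+\varepsilon$. As $\varepsilon\leq k/2$, it follows that
\[
-k(1+\sigma)\leq\sigma'-\varepsilon\sigma\leq k(1-\sigma).
\]
These two inequalities are exchanged by $\sigma\mapsto-\sigma$, so they hold for $-g_n$ too. Multiplying them by $\mu$ gives \eqref{admissible}.

When $v_a'>0$, let $a$ listen only to a particle of velocity $\mu$, with weight $v_a'/(\mu-v_a)$. When $v_a'<0$, let it listen only to a particle of velocity $-\mu$, with weight $-v_a'/(\mu+v_a)$. All other weights are zero. Then \eqref{system} holds, and by \eqref{admissible} no weight exceeds $k=\psi(R)/3$. This is enough for \eqref{weights}.
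\end{proof}

\subsection{Example 2: discrete time and the Vicsek model}

Let $\tau$ be an integer, and consider
\begin{equation}\label{discrete}
\left\{\begin{aligned}
x_a(n+1)&=x_a(n)+v_a(n),\\
v_a(n+1)&=W_{aa}(n)v_a(n)+\sum_{b:b\neq a}W_{ab}(n)v_b(m_{ab}(n)),
\end{aligned}\right.
\end{equation}
where the matrices $W(n)$ are stochastic and $m_{ab}(n)\in\{n-\tau,\dots,n\}$.

\begin{prop}\label{discreteprop}
Let $\rho,R>0$. Suppose that $W_{aa}(n)\geq\rho$, and that $W_{ab}(n)=0$ whenever $b\neq a$ and $|x_a(n)-x_b(m_{ab}(n))|>R$. Then every solution of \eqref{discrete} satisfies $v_a(n)=v_a^\infty+O(1/\ln n)$ for some vectors $v_a^\infty$.
\end{prop}

\begin{proof}
As in \cite{PC}, we view the discrete system as a continuous one with delay. By convexity, $|v_a(n)|\leq R_V$ for all $n$. Interpolate the velocities and the initial positions linearly, extend them as constants to $[-\tau-1,-\tau]$, and put $\tilde x_a(t):=x_a(0)+\int_0^tv_a$ for $t\geq0$. Then
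\[
\tilde x_a(n)-x_a(n)=\tfrac12\big(v_a(n)-v_a(0)\big)\qquad\text{for }n\geq0.
\]
For $t\in(n,n+1)$, the second equation in \eqref{system} holds with
\[
s_{ab}(t)=m_{ab}(n),\qquad H_{ab}(t)=\frac{W_{ab}(n)}{1-(t-n)(1-W_{aa}(n))}\leq\frac1\rho.
\]
The delays are at most $\tau+1$, and $H_{ab}(t)=0$ if $|\tilde x_a(t)-\tilde x_b(s_{ab})|>R+3R_V$. Theorem \ref{main} applies with a compactly supported $\psi$.
\end{proof}

Finally, consider the noiseless Vicsek model in the plane with speed $\nu>0$:
\[
x_a(n+1)=x_a(n)+\nu\big(\cos\vartheta_a(n),\sin\vartheta_a(n)\big),\qquad \vartheta_a(n+1)=\arg\sum_{b\in\mathcal N_a(n)}e^{i\vartheta_b(n)}.
\]
Here $\mathcal N_a(n)$ is \emph{any} set of particles within distance $R$ of $a$ that contains $a$. Suppose that the initial headings lie in an open half-plane. We claim that all headings converge, with error $O(1/\ln n)$.

After a rotation, $|\vartheta_a(0)|\leq\alpha<\pi/2$ for all $a$. The number $\tan\vartheta_a(n+1)$ is a convex combination of the numbers $\tan\vartheta_b(n)$, $b\in\mathcal N_a(n)$, with weights proportional to $\cos\vartheta_b(n)$. Hence the bound $|\vartheta_a|\leq\alpha$ persists, and the weight of $a$ itself is at least $(\cos\alpha)/N$.

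Put $u_a:=\nu\sin\vartheta_a$. Suppose that $u_a(n+1)\geq u_a(n)$, and let $b$ maximize $\vartheta_b(n)$ over $\mathcal N_a(n)$. The derivative of $\sin\vartheta$ with respect to $\tan\vartheta$ lies in $[\cos^3\alpha,1]$, so
\[
u_b(n)-u_a(n+1)\geq\frac{\cos^4\alpha}N\big(u_b(n)-u_a(n)\big).
\]
Thus $u_a(n+1)$ is a convex combination of $u_a(n)$ and $u_b(n)$, with weight at least $\rho:=(\cos^4\alpha)/N$ on $u_a(n)$. The case $u_a(n+1)<u_a(n)$ is symmetric. The second coordinates of the positions, together with the $u_a$, therefore solve a system \eqref{discrete} on the line, and Proposition \ref{discreteprop} proves the claim.

\end{document}
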